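\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\MGL}{\mathsf{MGL}}
\newcommand{\KGL}{\mathsf{KGL}}
\newcommand{\BP}{\mathsf{BP}}
\newcommand{\BPn}[1]{\mathsf{BP}\langle #1\rangle}
\newcommand{\EEE}{\mathsf{E}}
\newcommand{\Ehat}{\widehat{\mathsf{E}}}
\newcommand{\Hhat}{\widehat{H}}
\newcommand{\QZ}{\QQ_\ell/\ZZ_\ell}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
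\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The motivic Hasse principle over number fields]{Motivic Brown-Peterson invariants of number fields and the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a number field and $\ell$ a prime. We determine the kernel of the motivic Hasse map for $\BPn{n}$, $0\le n\le\infty$, and for $\MGL$ over $F$, in every bidegree and as a module over the Lazard ring. The Hasse principle is equivalent to the vanishing of finitely many wild kernels, and over $\QQ$ it holds exactly at the regular primes. Its $2$-complete form, stated by Ormsby and {\O}stv{\ae}r, is false for $n\ge1$, and we compute the defect. We also solve the additive extension problems in the homotopy groups of these spectra over $F$ and prove a reciprocity law for them.
\end{abstract}

\maketitle
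\tableofcontents

\section{Introduction}

A motivic spectrum $\EEE$ assigns to each field $K$ a bigraded group $\pi_\star\EEE(K)=\bigoplus\pi_{p,q}\EEE(K)$. At a prime $\ell$, the truncated Brown-Peterson spectra $\BPn{n}$ lead from motivic cohomology ($n=0$), through a summand of connective $K$-theory ($n=1$), to the summand $\BP=\BPn{\infty}$ of algebraic cobordism $\MGL$. Over a number field $F$ one may ask how much of their homotopy is visible over the completions $F_v$. Following Ormsby and {\O}stv{\ae}r \cite{OO}, we say that $\EEE$ satisfies the \emph{motivic Hasse principle} if
\[
H\colon\pi_\star\EEE(F)\longrightarrow\prod_v\pi_\star\EEE(F_v)
\]
is injective, where $v$ runs over the finite and real places. The main theorem of \cite{OO} asserts this for $F=\QQ$ and the $2$-complete spectra $\BPn{n}$, and that paper goes on to compute their homotopy groups. Kylling \cite{Kylling} later computed $\pi_\star\MGL(F)$ for every number field, up to extensions.

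We compute $\ker H$ for all $F$, $\ell$ and $n$. Let $\EEE$ be $\BPn{n}$ or $\MGL_{(\ell)}$, not completed, with coefficients $A_*=\pi_{2*,*}\EEE$. Theorem \ref{thm:main} says that $\ker H$ is concentrated in the bidegrees $(2k-2,k-i)$ with $i\ge2$, and that for fixed $i$ it is the $A_*$-module
\begin{equation}\label{eq:intro}
(W_i^+\otimes A_*)/(\Delta_i\otimes J_{i-1}A_*).
\end{equation}
Here $W_i^+$ is a finite group, the positive wild kernel of $F$ in weight $i$. Its subgroup $\Delta_i$ is the cokernel of a signature map, and vanishes unless $\ell=2$ and $i$ is odd. The ideal $J_a$ is $(2,v_1,\dots,v_{m-1})$ if the $2$-adic valuation $m$ of $a$ satisfies $1\le m\le n$, and is the unit ideal otherwise. The theorem also covers Landweber exact spectra such as $\KGL$ and the Johnson-Wilson spectra.

It follows that the Hasse principle can be tested in finitely many weights, and that it does not depend on $n\ge1$ (Theorem \ref{thm:criterion}). Over $\QQ$ it holds if and only if $\ell$ is regular. Over $\QQ(\sqrt{17})$ it holds at $2$ for $n=0$ and for no other $n$. Integral $\MGL$ satisfies it over no number field.

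Our result also corrects \cite[Theorem 5.1]{OO}. That statement is true $2$-locally. In the $2$-complete category, where it is made, it is false for every $n\ge1$. The simplest counterexample is the symbol $\{-1,-1,-1\}$, the element of order $2$ in $K_3(\QQ)=\ZZ/48$, which vanishes in the $2$-complete $K$-theory of $\RR$ and of every $\QQ_p$. Theorem \ref{thm:main} gives the whole kernel of the map to the completed local groups.

The same argument determines the abelian groups $\pi_{p,q}\EEE(F)$ in terms of motivic cohomology, with no extension problem left (Theorem \ref{thm:groups}). It also gives an analogue of Moore's reciprocity sequence (Theorem \ref{thm:moore}). We do not determine the ring structure, and we do not treat spectra with torsion coefficients.

We use the slice filtration where \cite{OO} uses the Adams spectral sequence. Comparing slice differentials with those over $\RR$ is the method of Rognes-Weibel \cite{RW} and Kylling \cite{Kylling}. We pass instead to the fiber of the map to the real places. Its slices compute the totally positive cohomology of Kahn \cite{Kahn} and Chinburg-Kolster-Pappas-Snaith \cite{CKPS}, which lives in degrees $1$ and $2$. The fiber therefore has neither differentials nor extensions. The arithmetic in \eqref{eq:intro} is classical. Wild kernels in higher weight go back to Schneider \cite{Schneider}, and their positive variant is studied in \cite{AAM}. For even $K$-groups and completed local terms, the kernel and the reciprocity sequence are known from work of Banaszak \cite{Banaszak}, {\O}stv{\ae}r \cite{Ostvaer} and Weibel \cite{Weibel}.

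The paper is arranged as follows. Section \ref{sec:slice} sets up the slice spectral sequence. Section \ref{sec:local} contains the local computations. Section \ref{sec:Hasse} introduces the Hasse map and its arithmetic counterpart. The main results are stated and proved in Section \ref{sec:global}.

\section{The slice spectral sequence for $\BPn{n}$}\label{sec:slice}

Fix a prime $\ell$ and a number field $F$ with $r_1$ real and $r_2$ complex places. The letter $S$ denotes a finite set of places containing those above $\ell$ and $\infty$, and $\OO_S$ is the ring of $S$-integers. We write $\kappa$ for the $\ell$-adic cyclotomic character and $\nu$ for the $2$-adic valuation, with $\nu(0)=\infty$. A hat denotes $\ell$-completion, performed after base change. Our bidegree $(p,q)$ is $(p-q)+q\alpha$ in the notation of \cite{OO}.

\subsection{Motivic cohomology}
Put $H^s(K,i)=H^s(K,\ZZ_{(\ell)}(i))$. By the norm residue theorem \cite{Voevodsky}, the completed motivic cohomology of $F_v$ is the Galois cohomology group $H^s(F_v,\ZZ_\ell(i))$ for $s\le i$ and is zero for $s>i$. We always understand $H^s(F_v,\ZZ_\ell(i))$ to be truncated in this way. The following facts rest on theorems of Borel, Quillen, Soul\'e, Tate, Rost and Voevodsky; see \cite{Kolster}, \cite[\S1]{AM} and \cite[\S3]{Kylling}.

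\begin{prop}\label{prop:facts}
\begin{enumerate}
\item $H^s(F,i)$ vanishes if $s>i$, and if $s\le0$ and $(s,i)\ne(0,0)$. It is torsion for $s\ge2$.
\item Let $i\ge2$. Then $H^1(F,i)$ is finitely generated over $\ZZ_{(\ell)}$, of rank $r_2$ for even $i$ and $r_1+r_2$ for odd $i$. Its torsion subgroup is $H^0(F,\QZ(i))$, and $H^1(F,i)\otimes\ZZ_\ell=H^1(\OO_S,\ZZ_\ell(i))$. The group $H^2(F,i)$ is the increasing union of the finite groups $H^2(\OO_S,\ZZ_\ell(i))$.
\item The map $H^s(F,i)\to\bigoplus_{v\text{ real}}H^s(F_v,\ZZ_\ell(i))$ is surjective for $s=2$ and bijective for $s\ge3$.
\end{enumerate}
\end{prop}

Part (1) passes to all algebraic extensions of $F$ by taking colimits.

\subsection{$\BPn{n}$}
Let $L=\pi_{2*,*}\MGL_{(\ell)}$ be the $\ell$-local Lazard ring. For finite $n$, the spectrum $\BPn{n}$ is the quotient of $\BP$ by any choice of polynomial generators in the degrees $\ell^m-1$, $m>n$.

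\begin{defn}
A motivic spectrum $\EEE$ over $F$ is \emph{admissible} if it is $\BPn{n}$ with $0\le n<\infty$, or if it is the Landweber exact spectrum \cite{NSO} of a nonzero graded $L$-module that is degreewise free over $\ZZ_{(\ell)}$. In the second case we put $n=\infty$. We write $A_k=\pi_{2k,k}\EEE$.
\end{defn}

The second case includes $\BP$, $\MGL_{(\ell)}$, $\KGL_{(\ell)}$ and the Johnson-Wilson spectra. From now on $\EEE$ is admissible. In particular it is an $\MGL$-module.

For $\ell=2$ let $v_m\in L_{2^m-1}$ be the coefficient of $x^{2^m}$ in the $2$-series, and let $I_m=(2,v_1,\dots,v_{m-1})$. Multiplication by $v_m$ is injective on $A_*/I_mA_*$ for $1\le m\le n$. If $n$ is finite, then $A_*/I_{n+1}A_*$ is concentrated in degree $0$. For $a\ge0$ put
\[
J_a=\begin{cases}I_{\nu(a)}&\text{if }\ell=2,\ a>0\text{ and }1\le\nu(a)\le n,\\ L&\text{otherwise.}\end{cases}
\]
We write $J_aA_k$ for the degree $k$ part of $J_aA_*$.

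The effective cover $f_k\EEE$ is $k$-connective, and the slice $s_k\EEE$ is $\Sigma^{2k,k}\mathsf{M}A_k$, compatibly with the action of $L$. For Landweber exact spectra see \cite{Spitzweck} and \cite[\S8]{Hoyois}. Both statements pass to quotients by regular sequences, since $f_k$ is exact, preserves colimits and satisfies $f_k\Sigma^{2m,m}=\Sigma^{2m,m}f_{k-m}$.

Pulling the slice tower back to a field $K\supset F$ gives a spectral sequence with $H^s(K,i)\otimes A_k$ in bidegree $(2k-s,k-i)$. We call $s$ the \emph{cohomological degree}. The differential $d_r$ raises $k$ and $i$ by $r$ and raises $s$ by $2r+1$. The filtration of $\pi_{p,q}\EEE(K)$ is finite, because $\pi_{p,q}f_k\EEE$ is zero for $k>p-q$ and equals $\pi_{p,q}\EEE$ for $k\le q$. The same holds for $\Ehat(F_v)$, with $E_1$-terms $H^s(F_v,\ZZ_\ell(i))\otimes_{\ZZ_\ell}\widehat A_k$. These are spectral sequences of modules over the one for $\MGL$ \cite{GRSO}, and $A_*$ consists of permanent cycles.

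Every bidegree can be written uniquely as
\begin{equation}\label{eq:index}
(p,q)=(2k-\varepsilon,\ k-i),\qquad\varepsilon\in\{1,2\}.
\end{equation}
Let $K/F$ be algebraic. If $i\le0$, then $\pi_{p,q}\EEE(K)=0$. If $i=1$, this group is $K^\times\otimes A_k$ for $\varepsilon=1$ and $A_{k-1}$ for $\varepsilon=2$. If $i\ge2$, Proposition \ref{prop:facts}(1) gives
\begin{equation}\label{eq:edge}
\begin{aligned}
\pi_{p,q}(\EEE/f_{k+1}\EEE)(K)&=H^\varepsilon(K,i)\otimes A_k,\\
\pi_{p+1,q}(\EEE/f_{k+1}\EEE)(K)&=H^{\varepsilon-1}(K,i)\otimes A_k .
\end{aligned}
\end{equation}
We call the resulting map $\pi_{p,q}\EEE(K)\to H^\varepsilon(K,i)\otimes A_k$ the \emph{edge map}.

\section{Computations over completions of $F$}\label{sec:local}

\subsection{The real places}
For odd $\ell$ the spectral sequence for $\Ehat(\RR)$ is concentrated in cohomological degree $0$. For $\ell=2$ we have $H^*(\RR,\ZZ_2(*))=\ZZ_2[\rho,\tau^2]/(2\rho)$, where $\rho^s\tau^a$ has degree $s$ and weight $s+a$. The differentials are known \cite{HuKriz,Yagita,Hill,Heard,Kylling}. We prove the form we need by the method of the slice differentials theorem of \cite{HHR}.

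\begin{prop}\label{prop:real}
Let $\ell=2$, let $s\ge0$, let $a\ge0$ be even, and let $y\in\widehat A_*$.
\begin{enumerate}
\item $\rho^s\tau^ay$ is a permanent cycle for $\Ehat(\RR)$ if and only if $y\in J_a\widehat A_*$.
\item For $s\ge1$, it is a boundary if and only if $y\in I_c\widehat A_*$, where $c=\min(\nu(a),\lfloor\log_2(s+1)\rfloor)$.
\item $\pi_{p,q}\widehat{f_j\EEE}(\RR)$ is killed by $2$ whenever $2j>p$.
\end{enumerate}
\end{prop}

\begin{proof}
First invert $\rho$ and consider $\MGL$. Real realization identifies $\pi_\star\MGL(\RR)[\rho^{-1}]$ with $\mathsf{MO}_*[\rho^{\pm1}]$ by \cite{Bachmann}. The formal group law of $\mathsf{MO}$ has trivial $2$-series, so each $v_m$ is a boundary. We claim that
\[
E_r=\FF_2[\rho^{\pm1},\tau^{2^m}]\otimes L/I_m\qquad(2^{m-1}\le r\le2^m-1),
\]
and that
\[
d_{2^m-1}\tau^{2^m}=\rho^{2^{m+1}-1}v_m .
\]
Suppose the page $E_{2^{m-1}}$ is as stated; this is clear for $m=1$. Since $d_r$ lowers the exponent of $\tau$ by $r+1$, there is no differential before $d_{2^m-1}$. There are no negative slices, so this is also the last differential that can hit $v_m$. This forces the formula. As $v_m$ is not a zero divisor in $L/I_m$, the next page is as stated.

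By the module structure, the localized spectral sequence for $\EEE$ has the same differentials for $m\le n$, with pages $\FF_2[\rho^{\pm1},\tau^{2^m}]\otimes A_*/I_mA_*$. If $n$ is finite, what then remains lies in a single slice, so there are no further differentials. Thus $\tau^ay$ is a permanent cycle exactly when $y\in J_a\widehat A_*$. The boundaries are generated by the classes $\tau^av_my$ with $1\le m\le n$ and $m<\nu(a)$, and these are hit by $d_{2^m-1}$.

The localization map on $E_r$ is surjective for $s\ge0$ and injective for $s\ge2r-1$. This is clear for $r=1$ and follows by induction, since the targets of $d_r$ have $s\ge2r+1$. So a class is a permanent cycle if and only if its localization is. The boundaries in degree $s$ are the localized boundaries of the $d_r$ with $2r+1\le s$. This proves (1) and (2).

For (3), restriction to $\CC$ followed by transfer is multiplication by $2$ on the $\MGL$-module $f_j\EEE$. The group in question vanishes over $\CC$, as it is built from cohomology in degrees at least $2j-p>0$.
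\end{proof}

\subsection{Non-Archimedean places}
Let $v$ be finite. Then $F_v$ has cohomological dimension $2$, and $H^0(F_v,\ZZ_\ell(j))=0$ for $j\ne0$. Hence in bidegree \eqref{eq:index} with $i\ge1$ we have
\begin{equation}\label{eq:finite}
\pi_{p,q}\Ehat(F_v)=
\begin{cases}
\widehat A_{k-1}&\text{if }(\varepsilon,i)=(2,1),\\
H^\varepsilon(F_v,\ZZ_\ell(i))\otimes_{\ZZ_\ell}\widehat A_k&\text{otherwise.}
\end{cases}
\end{equation}
For $i\ge2$ the map from $\pi_{p,q}\EEE(F)$ is the edge map followed by restriction.

For any finite or real place let $F_v^h$ be the algebraic closure of $F$ in $F_v$. The next lemma serves only to remove the completion at the places above $\ell$. Its proof uses auxiliary primes in the manner of Mazur and Rubin \cite{MR}.

\begin{lemma}\label{lem:dense}
If $v\mid\ell$ and $i\ge2$, then the image of $H^1(F_v^h,i)$ generates the $\ZZ_\ell$-module $H^1(F_v,\ZZ_\ell(i))$.
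\end{lemma}

\begin{proof}
Choose a totally imaginary number field $D$ with $F\subset D\subset F_v^h$ and $r_2(D)>[F_v:\QQ_\ell]$. Let $w$ be the induced place, so that $D_w=F_v$. Put $m=2$ for odd $\ell$ and $m=3$ for $\ell=2$. The ring $O=\ZZ_\ell[\mu_{m\ell}]$ has uniformizer $\lambda=\zeta_\ell-1$. Dimensions are taken over $O/\lambda$, and $(-)^*=\Hom(-,\mu_{\ell^\infty})$.

By the Grunwald-Wang theorem there is a character $\chi$ of $G_D$ of order $m$ that is trivial at $w$ and ramified at some place $u_0\nmid\ell$. Put $T_0=O(i)\otimes\chi$ and $M=T_0/\lambda$. In this proof $S$ is the set of places of $D$ that lie above $\ell\infty$ or ramify in $\chi$.

\emph{Step 1: Selmer groups.} Put $\mathcal L_w=0$. For the other $u\in S$ let $\mathcal L_u$ be the image of $H^1(D_u,T_0)$ in $H^1(D_u,M)$. Its annihilator $\mathcal L_u^*$ is the kernel of $H^1(D_u,M^*)\to H^1(D_u,T_0^*)$. Let $V\subset H^1(\OO_S,M)$ and $V^*\subset H^1(\OO_S,M^*)$ be the subspaces defined by the conditions $\mathcal L_u$ and by their annihilators. Neither $M$ nor $M^*$ has global invariants, so the Greenberg-Wiles formula \cite[Chapter VIII]{NSW} reads
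\[
\dim V-\dim V^*=\sum_{u\in S}\bigl(\dim\mathcal L_u-\dim H^0(D_u,M)\bigr).
\]
At a finite $u\ne w$ the group $H^2(D_u,T_0)$ is finite, since $i\ne1$. By the local Euler characteristic formula the summand is then $[D_u:\QQ_\ell]$ if $u\mid\ell$, and $0$ otherwise. The summand is $-1$ at a complex place and at least $-1$ at $w$. The sum is therefore at least $r_2(D)-[F_v:\QQ_\ell]-1\ge0$.

\emph{Step 2: auxiliary primes.} Let $D_1/D$ be the extension generated by $\mu_\ell$, the field of $\chi$, and the fields cut out by all classes in $H^1(\OO_S,\mu_\ell)$. Its Galois group is an extension of a group of order prime to $\ell$ by a sum of copies of $\mu_\ell$. Inertia at $u_0$ acts trivially on $\mu_\ell$ and has no invariants on $M$ or $M^*$. Hence $H^1(\Gal(D_1/D),M)=0$, and likewise for $M^*$.

Nonzero classes $b\in V$ and $c\in V^*$ thus restrict to nonzero homomorphisms on $G_{D_1}$. A group is not the union of two proper subgroups. So Chebotarev's theorem gives a prime $\qq\notin S$, completely split in $D_1$, with $b_\qq\ne0$ and $c_\qq\ne0$. Repeat this with classes vanishing at the primes already chosen. Since $\dim V\ge\dim V^*$, we obtain a finite set $Q$ of such primes for which
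\[
V\to\bigoplus_{\qq\in Q}H^1_{\rm ur}(D_\qq,M)\ \text{ is onto},\qquad
V^*\to\bigoplus_{\qq\in Q}H^1_{\rm ur}(D_\qq,M^*)\ \text{ is injective}.
\]

\emph{Step 3: a twist.} Let $\qq\in Q$. All classes in $H^1(\OO_S,\mu_\ell)$ vanish at $\qq$. So the image of $H^1(\OO_{S\cup\{\qq\}},\mu_\ell)$ in $H^1(D_\qq,\mu_\ell)$ does not contain the unramified line. By Poitou-Tate duality there is a character $\psi_\qq$ of order $\ell$ that is trivial at the places of $S$ and ramified exactly at $\qq$. Put $\psi=\prod\psi_\qq$ and $T=T_0\otimes\psi$. Then $T/\lambda=M$, and $T$ agrees with $T_0$ at the places of $S$.

We claim that a class in $H^1(\OO_{S\cup Q},T^*)$ vanishing at all places of $S\cup Q$ other than $w$ is zero. We may assume that it is killed by $\lambda$, and lift it to $c\in H^1(\OO_{S\cup Q},M^*)$. Then $c_u$ annihilates $\mathcal L_u$ for all $u\in S$. Pairing $c$ with $V$, global reciprocity and Step 2 show that $c_\qq$ annihilates $H^1_{\rm ur}(D_\qq,M)$ for each $\qq\in Q$. Thus $c_\qq$ is unramified.

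On the other hand, $c_\qq$ is the Bockstein of an element $t\in H^0(D_\qq,T^*)$. The inertia invariants of $T^*$ at $\qq$ are $T^*[\lambda]$, so this Bockstein is ramified unless $t=0$. Hence $c_\qq=0$ for all $\qq\in Q$. Then $c\in V^*$, and $c=0$ by Step 2.

\emph{Step 4.} By the claim and Poitou-Tate duality, the map
\[
H^1(\OO_{S\cup Q},T)\to H^1(D_w,T)=H^1(F_v,\ZZ_\ell(i))\otimes_{\ZZ_\ell}O
\]
is onto. The field $D'$ cut out by $\chi\psi$ embeds in $F_v^h$ over $D$, because $w$ splits completely in it. By Proposition \ref{prop:facts}(2) the map factors through $H^1(D',i)\otimes O$. The lemma follows, as $O$ is faithfully flat over $\ZZ_\ell$.
\end{proof}

\begin{prop}\label{prop:hensel}
Let $v$ be finite or real. In bidegree \eqref{eq:index} with $\varepsilon=2$ and $i\ge2$, the map $\pi_{p,q}\EEE(F_v^h)\to\pi_{p,q}\Ehat(F_v)$ is injective.
\end{prop}

\begin{proof}
The fields $K=F_v^h$ and $F_v$ have the same absolute Galois group. So there are exact sequences
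\[
0\to\Ext(\ZZ/\ell^\infty,H^s(K,j))\to H^s(F_v,\ZZ_\ell(j))\to T_\ell H^{s+1}(K,j)\to0 .
\]
Let $j\ge2$ and $s\ge1$. The Tate module on the right is torsion free. It vanishes, either because the middle group is finite or, when $s=1$ and $v\mid\ell$, by Lemma \ref{lem:dense}. For $s\ge2$ the torsion group $H^s(K,j)$ therefore has no divisible subgroup. It then embeds in its derived completion, which is finite. Hence
\[
H^s(K,j)\cong H^s(F_v,\ZZ_\ell(j))\qquad(s\ge2).
\]

If $v$ is finite, it follows that $\pi_{p,q}\EEE(K)=H^2(K,i)\otimes A_k$, and we conclude by \eqref{eq:finite}. If $v$ is real, the comparison map is in addition surjective for $s=1$ and injective for $s\le0$, in all weights. The slices of the fiber of $\EEE(K)\to\Ehat(F_v)$ are then concentrated in cohomological degree $1$. So the fiber has no homotopy when $p$ is even.
\end{proof}

\section{The Hasse map}\label{sec:Hasse}

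\begin{defn}
Base change and completion give maps
\[
\pi_\star\EEE(F)\xrightarrow{\ H\ }\prod_v\pi_\star\EEE(F_v)\longrightarrow\prod_v\pi_\star\Ehat(F_v),
\]
where $v$ runs over the finite and real places. We call $H$ the \emph{Hasse map} and denote the composite by $\Hhat$.
\end{defn}

We first study the analogous maps in cohomology.

\begin{lemma}\label{lem:H1}
For $i\ge1$ the map $H^1(F,i)\to\prod_{v\nmid\infty}H^1(F_v,\ZZ_\ell(i))$ is injective.
\end{lemma}

\begin{proof}
Let $c$ lie in the kernel, and choose $g\in G_F$ with $\kappa(g)^i\ne1$. By Chebotarev's theorem the image of $c$ in $H^1(F,\ZZ/\ell^m(i))$ vanishes over $F(\mu_{\ell^m})$. It is thus inflated from an abelian Galois group, and so is killed by $\kappa(g)^i-1$. This holds for all $m$, and $H^1(F,i)$ is $\ell$-adically separated, so $c$ is torsion. But the torsion subgroup $H^0(F,\QZ(i))$ injects at every finite place.
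\end{proof}

Let $H^s_+(F,i)$ be the cohomology of the fiber of the map from the motivic complex of $F$ to the sum of the completed motivic complexes of its real completions. By Proposition \ref{prop:facts}(3) it vanishes for $s\ge3$. For $i\ge2$ it vanishes for $s\le0$, and there is an exact sequence
\begin{multline}\label{eq:plus}
0\to H^0(\RR,\ZZ_\ell(i))^{r_1}\to H^1_+(F,i)\to H^1(F,i)\xrightarrow{\sgn}H^1(\RR,\ZZ_\ell(i))^{r_1}\\
\to H^2_+(F,i)\to H^2(F,i)\xrightarrow{\sgn}H^2(\RR,\ZZ_\ell(i))^{r_1}\to0 .
\end{multline}

\begin{defn}
For $i\ge2$, the \emph{positive wild kernel} is
\[
W_i^+=\ker\Bigl(H^2_+(F,i)\to\prod_{v\nmid\infty}H^2(F_v,\ZZ_\ell(i))\Bigr).
\]
Let $\Delta_i\subset W_i^+$ be the cokernel of the first map $\sgn$ in \eqref{eq:plus}. The \emph{wild kernel} is $W_i=W_i^+/\Delta_i$, the group of everywhere locally trivial classes in $H^2(F,i)$.
\end{defn}

Note that $\Delta_i$ is killed by $2$, and is zero unless $\ell=2$ and $i$ is odd. The next statement is a form of Poitou-Tate duality; compare \cite{Schneider} and \cite[Corollary 3.8]{AABM}.

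\begin{prop}\label{prop:PT}
Let $i\ge2$, and let $\Sigma_i\subset H^1(F,\QZ(1-i))$ be the group of classes that vanish at all finite places. Then $W_i^+$ is finite and dual to $\Sigma_i$, and $W_i$ is dual to the subgroup of classes that also vanish at the real places. There is an exact sequence
\[
0\to W_i^+\to H^2_+(F,i)\to\bigoplus_{v\nmid\infty}H^2(F_v,\ZZ_\ell(i))\to H^0(F,\QZ(1-i))^\vee\to0 .
\]
\end{prop}

\begin{proof}
Define $R\Gamma_+(\OO_S,\ZZ_\ell(i))$ as above, using \'etale cohomology. Let $R\Gamma_c$ be the fiber of its map to the cohomology of the finite places in $S$. For $s=2,3$, Artin-Verdier duality \cite[Chapter II]{Milne} identifies $H^s_c$ with $H^{3-s}(\OO_S,\QZ(1-i))^\vee$; the modifications at infinity do not affect these degrees. Since $H^3_+=0$, local duality gives the exact sequence for $\OO_S$. Its first term is dual to the group of classes over $\OO_S$ that vanish at the finite places of $S$.

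That group is $\Sigma_i$ for every $S$, because $H^1_{\rm ur}(F_v,\QZ(1-i))=0$ for $v\nmid\ell$. Now pass to the union over $S$, using Proposition \ref{prop:facts}(2). The statement about $W_i$ follows from local duality at the real places.
\end{proof}

Put $d=[F(\mu_\ell):F]$ for odd $\ell$, and $d=2$ for $\ell=2$. Call a character of $G_K$ with values in $\FF_\ell$ \emph{cyclotomic} if it factors through the cyclotomic $\ZZ_\ell$-extension of $K$. The second part of the next lemma is the familiar link between wild kernels and Jaulent's logarithmic classes \cite{Jaulent}.

\begin{lemma}\label{lem:period}
Whether $W_i^+$ vanishes depends only on $i$ modulo $d$, and the same holds for $W_i$. For odd $\ell$, all the $W_i$ vanish if and only if every $\FF_\ell$-valued character of $G_{F(\mu_\ell)}$ that is cyclotomic at each finite place is cyclotomic.
\end{lemma}

\begin{proof}
Put $j=1-i$. For $K=F$, or $K=F_v$ with $v$ finite, let $C_j(K)$ be the kernel of $H^1(K,\FF_\ell(j))\to H^1(K,\QZ(j))$. Then
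\begin{equation}\label{eq:selmer}
\Sigma_i[\ell]=\{a\in H^1(F,\FF_\ell(j)):a_v\in C_j(F_v)\text{ for all finite }v\}/C_j(F).
\end{equation}
Let $e$ be maximal with $\kappa^j\equiv1\bmod\ell^e$ on $G_K$. If $e=0$, then $C_j(K)=0$. Otherwise $C_j(K)$ is spanned by the character $(\kappa^j-1)/\ell^e\bmod\ell$. If $\ell$ is odd or $j$ is even, this character spans the cyclotomic characters. If $\ell=2$ and $j$ is odd, it is the same as for $j=1$.

So \eqref{eq:selmer} depends only on $j$ modulo $d$. For $W_i$ there is a further condition at the real places when $\ell=2$. It is $a_v=0$ for even $j$ and is empty for odd $j$, so the same conclusion holds.

For odd $\ell$, restriction gives $\bigoplus_{j\bmod d}H^1(F,\FF_\ell(j))=H^1(F(\mu_\ell),\FF_\ell)$. It identifies the sum of the groups \eqref{eq:selmer} with the locally cyclotomic characters modulo the cyclotomic ones.
\end{proof}

\section{Computations over $F$ and the motivic Hasse principle}\label{sec:global}

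We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $F$ be a number field, $\ell$ a prime, and $\EEE$ an admissible spectrum. The maps $H$ and $\Hhat$ are injective in the bidegrees \eqref{eq:index} with $i\le1$. Let $i\ge2$.
\begin{enumerate}
\item In bidegree $(2k-2,k-i)$,
\[
\ker H=\ker\Hhat\cong(W_i^+\otimes A_k)/(\Delta_i\otimes J_{i-1}A_k).
\]
\item In bidegree $(2k-1,k-i)$,
\[
\ker H=0\qquad\text{and}\qquad\ker\Hhat\cong(A_k/J_iA_k)^{r_1}.
\]
\end{enumerate}
These isomorphisms are $L$-linear as $k$ varies.
\end{thm}

The proof rests on a comparison with the real places. Write $H^s_+(F,i;A_k)$ for positive cohomology formed with coefficients in $A_k$. It sits in the sequence \eqref{eq:plus}, with the terms for $F$ tensored with $A_k$ and the terms for $\RR$ tensored with $\widehat A_k$. By the five lemma, $H^2_+(F,i;A_k)=H^2_+(F,i)\otimes A_k$. Let
\[
\partial\colon\bigl(H^{\varepsilon-1}(\RR,\ZZ_\ell(i))\otimes_{\ZZ_\ell}\widehat A_k\bigr)^{r_1}\to H^\varepsilon_+(F,i;A_k)
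\]
be the connecting map.

\begin{prop}\label{prop:key}
\begin{enumerate}
\item The map $\pi_{p,q}f_j\EEE(F)\to\bigoplus_{v\text{ real}}\pi_{p,q}\widehat{f_j\EEE}(F_v)$ is surjective if $2j-p\ge2$ and bijective if $2j-p\ge3$.
\item In bidegree \eqref{eq:index} with $i\ge2$, let $N$ be the kernel of $\pi_{p,q}\EEE(F)\to\bigoplus_{v\text{ real}}\pi_{p,q}\Ehat(F_v)$. Let $Z\subset H^{\varepsilon-1}(\RR,\ZZ_\ell(i))\otimes\widehat A_k$ be the group of permanent cycles. Then
\[
N\cong H^\varepsilon_+(F,i;A_k)/\partial(Z^{r_1}),
\]
and the edge map on $N$ is induced by $H^\varepsilon_+\to H^\varepsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
For a motivic spectrum $X$ over $F$ let $P(X)$ be the fiber of $X(F)\to\bigoplus_{v\text{ real}}\widehat X(F_v)$, formed in each weight. The group $\pi_{p,q}P(f_j\EEE)$ has a finite filtration by subquotients of positive cohomology groups of degree at least $2j-p$. It therefore vanishes when $2j-p\ge3$. This proves (1).

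In the situation of (2), both $\pi_{p,q}$ and $\pi_{p-1,q}$ of $P(f_{k+1}\EEE)$ vanish. So do $\pi_{p,q}$ and $\pi_{p+1,q}$ of $P(\EEE/f_k\EEE)$, since they involve only negative degrees and $H^0_+(F,i-1;A_{k-1})=0$. Hence
\[
\pi_{p,q}P(\EEE)\cong\pi_{p,q}P(\EEE/f_{k+1}\EEE)\cong\pi_{p,q}P(s_k\EEE)=H^\varepsilon_+(F,i;A_k).
\]
The group $N$ is the cokernel of the boundary map $\pi_{p+1,q}\Ehat(\RR)^{r_1}\to\pi_{p,q}P(\EEE)$. By naturality for $\EEE\to\EEE/f_{k+1}\EEE$, this boundary map is the composite of $\partial$ with $r_1$ copies of
\[
\pi_{p+1,q}\Ehat(\RR)\to\pi_{p+1,q}(\EEE/f_{k+1}\EEE)^\wedge(\RR)=H^{\varepsilon-1}(\RR,\ZZ_\ell(i))\otimes\widehat A_k .
\]
The image of the latter map is $Z$. The same naturality identifies the edge map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $i\le1$ use the description following \eqref{eq:index}, together with \eqref{eq:finite} and Lemma \ref{lem:H1}. Let $i\ge2$. By \eqref{eq:finite}, $\ker\Hhat$ consists of the elements of $N$ whose image under the edge map vanishes at all finite places.

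Let $\varepsilon=2$. Proposition \ref{prop:real}(1) gives $\partial(Z^{r_1})=\Delta_i\otimes J_{i-1}A_k$, both sides being zero unless $\ell=2$ and $i$ is odd. Thus
\begin{equation}\label{eq:Neven}
N\cong(H^2_+(F,i)\otimes A_k)/(\Delta_i\otimes J_{i-1}A_k).
\end{equation}
As $A_k$ is free, this gives the formula for $\ker\Hhat$. By Proposition \ref{prop:hensel}, an element of $\ker\Hhat$ already vanishes over every $F_v^h$. So it lies in $\ker H$, which proves (1).

Let $\varepsilon=1$. By Lemma \ref{lem:H1}, $\ker\Hhat$ is the kernel of the edge map on $N$. By \eqref{eq:plus} this is the sum of $r_1$ copies of $(H^0(\RR,\ZZ_\ell(i))\otimes\widehat A_k)/Z$. That quotient is $A_k/J_iA_k$ by Proposition \ref{prop:real}(1); both groups vanish if $\ell$ or $i$ is odd.

Finally let $x\in\ker H$ with $\varepsilon=1$. Its image under the edge map is zero, so it lifts to $y\in\pi_{p,q}f_{k+1}\EEE(F)$. Let $v$ be real. The field $F_v$ is a filtered union of smooth $F_v^h$-algebras, and each has a rational point by the Artin-Lang theorem. Motivic homotopy groups commute with such colimits. So $\pi_\star\EEE(F_v^h)\to\pi_\star\EEE(F_v)$ is injective, and $x$ vanishes over $F_v^h$.

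By \eqref{eq:edge}, the kernel of $\pi_{p,q}f_{k+1}\EEE(F_v^h)\to\pi_{p,q}\EEE(F_v^h)$ is a quotient of $H^0(F_v^h,i)\otimes A_k=0$. Hence $y$ vanishes at every real place, and $y=0$ by Proposition \ref{prop:key}(1).

All the maps used commute with the action of $L$.
\end{proof}

\begin{thm}\label{thm:criterion}
An admissible spectrum satisfies the motivic Hasse principle over $F$ if and only if $W_i^+=0$ for $2\le i\le d+1$, except that for $\ell=2$ and $n=0$ the condition is $W_2=W_3=0$. Over $\QQ$ the principle holds if and only if $\ell$ is regular, the prime $2$ being counted as regular.
\end{thm}

\begin{proof}
If $n=0$, then $J_{i-1}=L$ and the kernel in Theorem \ref{thm:main}(1) is $W_i\otimes A_k$. If $n\ge1$, the kernel is a quotient of $W_i^+\otimes A_k$. It equals $W_i^+\otimes A_k$ whenever $\Delta_i=0$, and also when $\ell=2$ and $i=3$, since then $J_2=(2)$. The criterion now follows from Lemma \ref{lem:period}.

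Let $F=\QQ$ and let $\ell$ be odd. At a place of $\QQ(\mu_\ell)$ prime to $\ell$, a character is cyclotomic exactly when it is unramified. The unique prime above $\ell$ is principal, and it is totally ramified in the cyclotomic $\ZZ_\ell$-extension. So the locally cyclotomic characters modulo the cyclotomic ones form the group $\Hom(\mathrm{Cl}(\QQ(\mu_\ell)),\FF_\ell)$, and Lemma \ref{lem:period} applies.

For $\ell=2$ use \eqref{eq:selmer}. The conditions at odd primes force $a\in\langle-1,2\rangle\subset\QQ^\times/2$. This group injects into $\QQ_2^\times/2$. Both $C_j(\QQ)$ and $C_j(\QQ_2)$ are spanned by $-1$ for odd $j$ and by $2$ for even $j$. Hence $\Sigma_i=0$.
\end{proof}

\begin{cor}
The Hasse kernel of integral $\MGL$ is the direct sum over all $\ell$ of the groups in Theorem \ref{thm:main}(1) for $\MGL_{(\ell)}$. It is nonzero for every number field.
\end{cor}

\begin{proof}
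An element of the kernel is torsion in every localization, hence torsion. Its $\ell$-primary part can be tested after localizing at $\ell$. There are infinitely many irregular primes, so some irregular $\ell$ is prime to $[F:\QQ]$. By transfer, the wild kernels of $\QQ$ at this prime inject into those of $F$.
\end{proof}

\begin{ex}
Let $F=\QQ(\sqrt{17})$ and $\ell=2$. The class number is $1$. So the square classes of even valuation at all odd places are generated by $-1$, $2$, the fundamental unit $u=4+\sqrt{17}$, and the totally positive element $\varpi=(5+\sqrt{17})/2$ of norm $2$. The two embeddings in $\QQ_2$ have $\sqrt{17}\equiv\pm23\bmod256$. On square classes they give
\[
u\mapsto(-5,5),\qquad\varpi\mapsto(-2,-1).
\]
For $i=2$ the group \eqref{eq:selmer} is $\langle-1\rangle/\langle-1\rangle=0$. For $i=3$ it is $\langle-\varpi,2\rangle/\langle2\rangle$, and $-\varpi$ is totally negative. Hence $W_2=W_3=0$ while $W_3^+\ne0$. So $\BPn{n}$ satisfies the Hasse principle over $F$ at $2$ if and only if $n=0$.
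\end{ex}

We turn to the homotopy groups themselves. The case $i\le1$ was described after \eqref{eq:index}. If $i\ge2$, and either $\ell$ is odd or $r_1=0$, then the edge map $\pi_{p,q}\EEE(F)\to H^\varepsilon(F,i)\otimes A_k$ is an isomorphism by Proposition \ref{prop:facts}. The remaining case is as follows.

\begin{thm}\label{thm:groups}
Let $\ell=2$, $r_1>0$ and $i\ge2$, and let $w_i$ be the order of $H^0(F,\QQ_2/\ZZ_2(i))$. In bidegree \eqref{eq:index} there is an isomorphism of abelian groups $\pi_{p,q}\EEE(F)\cong G\oplus R^{r_1}$, where
\[
G=\begin{cases}
A_k^{r_2}\oplus A_k/w_iJ_iA_k\oplus(A_k/J_iA_k)^{r_1-1}&\varepsilon=1,\ i\text{ even},\\
A_k^{r_1+r_2}\oplus J_{i-1}A_k/2A_k&\varepsilon=1,\ i\text{ odd},\\
\{x\in H^2(F,i)\otimes A_k:\sgn x\in(J_{i-2}A_k/2A_k)^{r_1}\}&\varepsilon=2,\ i\text{ even},\\
(H^2_+(F,i)\otimes A_k)/(\Delta_i\otimes J_{i-1}A_k)&\varepsilon=2,\ i\text{ odd},
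\end{cases}
\]
and $R=\bigoplus_tJ_aA_{k+t}/I_cA_{k+t}$. The sum runs over the $t\ge1$ for which $a=i-\varepsilon-t$ is even and nonnegative, and $c=\min(\nu(a),\lfloor\log_2(\varepsilon+2t+1)\rfloor)$.
\end{thm}

\begin{proof}
Put $X=\pi_{p,q}\EEE(F)$, and let $X'\subset X$ be the image of $\pi_{p,q}f_{k+1}\EEE(F)$. Let $Y'\subset Y\subset\pi_{p,q}\Ehat(\RR)^{r_1}$ be the images of the homotopy of $f_{k+1}\EEE$ and of $f_k\EEE$. Then $X$ maps to $Y$, with kernel $N$. By Proposition \ref{prop:real}, $Y$ is an $\FF_2$-vector space and $Y'\cong R^{r_1}$. By Propositions \ref{prop:key}(1) and \ref{prop:real}(3), $X'$ is an $\FF_2$-vector space that maps onto $Y'$.

Suppose $i\not\equiv\varepsilon\bmod2$. Then $H^\varepsilon(\RR,\ZZ_2(i))=0$, so $Y=Y'$. A section of $X'\to Y'$ gives $X\cong N\oplus Y'$. For $\varepsilon=2$ the group $N$ is given by \eqref{eq:Neven}. For $\varepsilon=1$, Proposition \ref{prop:key}(2) gives
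\[
N\cong(H^1_+(F,i)\otimes A_k)/(\ZZ_2^{r_1}\otimes J_iA_k),
\]
since the natural map is an isomorphism on the subgroups $(A_k/J_iA_k)^{r_1}$ and on the quotients $H^1(F,i)\otimes A_k$. The group $H^1_+(F,i)$ is torsion free, because $H^0(F,\ZZ/2(i))$ injects at a real place. By \eqref{eq:plus} it is the sum of $\ZZ_{(2)}^{r_2}$ and a $\ZZ_2$-lattice containing $\ZZ_2^{r_1}$ with cyclic quotient of order $w_i$. The elementary divisor theorem gives the stated form of $G$.

Suppose $i\equiv\varepsilon\bmod2$. Then $H^{\varepsilon-1}(\RR,\ZZ_2(i))=0$, so the edge map is injective on $N$. Hence $N\cap X'=0$ and $X'\cong Y'$. A linear retraction $Y\to Y'$ gives $X\cong X/X'\oplus Y'$.

The group $X/X'$ consists of the classes in $H^\varepsilon(F,i)\otimes A_k$ whose boundary in $\pi_{p-1,q}f_{k+1}\EEE(F)$ vanishes. By Proposition \ref{prop:key}(1) this can be tested at the real places. By Proposition \ref{prop:real}(1) it means that $\sgn x\in(J_{i-\varepsilon}A_k/2A_k)^{r_1}$. This is the assertion for $\varepsilon=2$. For $\varepsilon=1$ we have $H^1(F,i)\cong\ZZ_{(2)}^{r_1+r_2}\oplus\ZZ/2$, and the element of order $2$ has nonzero sign at every real place. So $X/X'$ has torsion subgroup $J_{i-1}A_k/2A_k$, with free quotient of the same rank as $A_k^{r_1+r_2}$.
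\end{proof}

For $\KGL$ we have $I_2A_*=A_*$, so $R=0$, and the theorem recovers the $8$-periodic pattern of \cite{RW}. The cokernel of the Hasse map in even degrees is governed by a reciprocity law.

\begin{thm}\label{thm:moore}
For $(p,q)=(2k-2,k-i)$ with $i\ge2$ there is an exact sequence
\begin{multline*}
0\to\frac{W_i^+\otimes A_k}{\Delta_i\otimes J_{i-1}A_k}\to\pi_{p,q}\EEE(F)\to\bigoplus_v\bigl(\pi_{p,q}\Ehat(F_v)\bigr)_{\rm tors}\\
\to H^0(F,\QZ(1-i))^\vee\otimes A_k\to0 .
\end{multline*}
\end{thm}

\begin{proof}
The group $\pi_{p,q}\EEE(F)$ is torsion, and each of its elements vanishes at almost all places by Proposition \ref{prop:PT}. The kernel is given by Theorem \ref{thm:main}. At a real place the torsion subgroup is the image of the homotopy of $f_k\EEE$. Indeed, that image is killed by $2$, and the quotient embeds in the torsion free group $H^0(\RR,\ZZ_\ell(i-1))\otimes\widehat A_{k-1}$.

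By Proposition \ref{prop:key}(1), $\pi_{p,q}\EEE(F)$ therefore maps onto the sum of the real terms. So the cokernel is that of $N\to\bigoplus_{v\nmid\infty}H^2(F_v,\ZZ_\ell(i))\otimes A_k$. It is computed by \eqref{eq:Neven} and Proposition \ref{prop:PT}.
\end{proof}

We finish with the case considered in \cite{OO}.

\begin{cor}\label{cor:Q}
Let $F=\QQ$, $\ell=2$ and $\EEE=\BPn{n}$. Then $H$ is injective, while
\[
\ker\Hhat\cong\bigoplus_{i>0,\ 1\le\nu(i)\le n}\FF_2[v_m:\nu(i)\le m\le n]\cdot x_i,\qquad|x_i|=(-1,-i).
\]
This group embeds in the kernel of $\pi_\star\Ehat(\QQ)\to\prod_v\pi_\star\Ehat(\QQ_v)$. In particular, the $2$-complete Hasse principle fails for every $n\ge1$.
\end{cor}

\begin{proof}
The first assertions follow from Theorems \ref{thm:main} and \ref{thm:criterion}. The groups $\pi_{2k-1,k-i}\EEE(\QQ)$ with $i\ge2$ are finitely generated over $\ZZ_{(2)}$ by Theorem \ref{thm:groups}. They therefore inject into the homotopy of the completion.
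\end{proof}

\begin{rmk}
For $n\ge1$ we have $\pi_{-1,-2}\BPn{n}(\QQ)=\ZZ/16$, in agreement with \cite{OO}, and $x_2=\rho^3v_1$ is its element of order $2$. In the Adams spectral sequence of \cite{OO} it is detected by $[2]\tau v_0^3$. The local images of this class are zero or are hit by $d_3\tau^2$. The proof of \cite[Theorem 5.1]{OO} lifts $\tau^2$ to the global $E_2$-page. That step fails for $n\ge1$, because over $\QQ$ the class $\tau^2$ supports a $\rho$-Bockstein differential.
\end{rmk}

\begin{rmk}
If the source is completed as well, injectivity fails for a second reason, for every $F$, $\ell$ and $n$; compare \cite[Theorem 1.3]{Banaszak}. Let $A_k\ne0$ have finite rank, and let $B=\pi_{2k-2,k-i}\EEE(F)$ with $i\ge2$. By Theorem \ref{thm:moore}, the groups $(\ell^mB)[\ell]$ are infinite and have finite intersection. So the tower of countable groups $B[\ell^m]$ is not Mittag-Leffler, and $\lim^1B[\ell^m]\ne0$. This is a subgroup of $\pi_{2k-2,k-i}\Ehat(F)$ whose elements are divisible there by every power of $\ell$. It maps to zero in the local groups, which are finitely generated over $\ZZ_\ell$. This is why we have left the source uncompleted.
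\end{rmk}

\end{document}
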